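# A short proof of the uniform-in-time Navier-Stokes approximation of the relaxed Euler system

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chen, Wang, Zhang and Zhao recently proved that the Euler system with Maxwell stress relaxation in $\mathbb R^d$, $d\ge2$, is globally solvable near a decaying, possibly large, solution of the compressible Navier-Stokes equations. They showed that the error is small uniformly in time and, under a cancellation condition on the data, decays faster than the background. We give a short proof of both statements from one differential inequality. It combines the usual symmetric energy, taken in a Sobolev norm with a variable length scale, with a single constant-coefficient cross term. A fixed scale gives global existence and the error bound, and a scale growing like $\sqrt t$ gives the decay. The decay estimate needs less regularity than before and holds for all derivatives, with no loss at the top order.

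**Keywords:** Relaxed Euler system; compressible Navier-Stokes equations; relaxation limit; time-weighted energy; Fourier splitting.

# 1 Introduction and main results

When the viscous stress of an isentropic fluid obeys Maxwell's law with relaxation time $\varepsilon>0$, the density $\rho^\varepsilon$, the velocity $u^\varepsilon$ and the symmetric stress tensor $\pi^\varepsilon$ satisfy

$$
\begin{aligned}
\partial_t\rho^\varepsilon+\operatorname{div}(\rho^\varepsilon u^\varepsilon)&=0,\\
\partial_t(\rho^\varepsilon u^\varepsilon)+\operatorname{div}(\rho^\varepsilon u^\varepsilon\otimes u^\varepsilon)+\nabla p(\rho^\varepsilon)+\operatorname{div}\pi^\varepsilon&=0,\\
\varepsilon\partial_t\pi^\varepsilon+\pi^\varepsilon+Su^\varepsilon&=0
\end{aligned}
\tag{1.1}
$$

in $\mathbb R^d$, $d\ge2$. The pressure $p$ is smooth with $p'>0$ on $(0,\infty)$, and

$$
Su=\nu\Big(\nabla u+(\nabla u)^T-\frac2d(\operatorname{div}u)I\Big)+\lambda(\operatorname{div}u)I,\qquad \nu,\lambda>0 .
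$$

We prescribe

$$
(\rho^\varepsilon,u^\varepsilon,\pi^\varepsilon)|_{t=0}=(\rho_0^\varepsilon,u_0^\varepsilon,\pi_0^\varepsilon),
\tag{1.2}
$$

with $\pi_0^\varepsilon$ symmetric and far-field state $(1,0,0)$.

System (1.1) is symmetrizable hyperbolic, so the local theory of Kato [9] and Majda [12] applies. Peng [16] obtained global solutions near the constant state. For related models, see Yong [20] and Hu and Racke [8]. Freistühler and Zhou [3] proved decay, uniform in the relaxation time, for the linearization of Ruggeri's model.

Setting $\varepsilon=0$ gives the Navier-Stokes equations

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)+\operatorname{div}\pi=0,\qquad \pi=-Su .
\tag{1.3}
$$

Global existence and decay of small solutions go back to Matsumura and Nishida [14] and Hoff and Zumbrun [7]. Decay and stability of large solutions in three dimensions were studied by He, Huang and Wang [6].

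We fix an integer $s>d/2+1$ and a global solution of (1.3), called the background. We write $W=(\rho-1,u)$ and assume the following, for positive constants $\underline\rho$ and $B$ that need not be small.

- The background is regular and away from vacuum:
$$
W\in C([0,\infty);H^{s+3})\cap C^1([0,\infty);H^{s+1}),\qquad \rho\ge\underline\rho. \tag{H$_1$}
$$
- We have $\|W(0)\|_{L^1}\le B$, and
$$
\|D^kW(t)\|_{L^q}\le B(1+t)^{-\frac d2(1-\frac1q)-\frac k2},\qquad 0\le k\le s+3,\quad q\in\{2,\infty\}. \tag{H$_2$}
$$

Convergence as $\varepsilon\to0$ on bounded time intervals was proved in [8, 16, 20]. Global rates near equilibrium, for other constitutive laws, appear in [2, 17]. The results for (1.1) around a large background, uniformly in time, are due to Chen, Wang, Zhang and Zhao [1]. Our purpose is to prove their theorems more simply.

The hypotheses of [1] imply (H$_1$) and (H$_2$). Indeed, there $W(0)\in H^{s_1}\cap L^1$, decay is assumed for $k\le(s_1-[d/2]-3)/2$, and $s\le(s_1-[d/2]-9)/2$. One may take for $B$ a constant multiple of $\|W(0)\|_{H^{s_1}\cap L^1}$.

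We denote the errors by

$$
a=\rho^\varepsilon-\rho,\qquad v=u^\varepsilon-u,\qquad \theta=\pi^\varepsilon-\pi,\qquad n=\rho^\varepsilon u^\varepsilon-\rho u,
$$

and put $U=(a,v)$, $N=(a,n)$ and $W^\varepsilon=W+U$. A subscript $0$ on these functions denotes the initial value. Subtracting (1.3) from (1.1) gives

$$
\begin{aligned}
U_t+\sum_{j=1}^dA_j(W^\varepsilon)\partial_jU+\frac1{\rho^\varepsilon}(0,\operatorname{div}\theta)&=R,\\
\varepsilon\theta_t+\theta+Sv&=-\varepsilon\pi_t,
\end{aligned}
\tag{1.4}
$$

where

$$
A_j(W)=\begin{pmatrix}u_j&\rho e_j^T\\ \frac{p'(\rho)}{\rho}e_j&u_jI\end{pmatrix},\qquad
R=-\sum_{j=1}^d\big(A_j(W^\varepsilon)-A_j(W)\big)\partial_jW+\frac{a}{\rho\rho^\varepsilon}(0,\operatorname{div}\pi).
$$

**Theorem 1.1.** *Assume* (H$_1$) *and* (H$_2$). *There is $\delta_*>0$ with the following property. If $0<\varepsilon\le1$, $(U_0,\theta_0)\in H^s$ and*

$$
\delta:=\|(U_0,\sqrt\varepsilon\,\theta_0)\|_s+\varepsilon B\le\delta_*,
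$$

*then* (1.1), (1.2) *has a unique global solution with $(\rho^\varepsilon-1,u^\varepsilon,\pi^\varepsilon)\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$. For all $t\ge0$ it satisfies $\rho^\varepsilon\ge\underline\rho/2$ and*

$$
\|(U,\sqrt\varepsilon\,\theta)(t)\|_s^2+\int_0^t\big(\|\nabla U\|_{s-1}^2+\|\theta\|_s^2\big)\,d\tau\lesssim\delta^2,
\tag{1.5}
$$

$$
\|\theta(t)-e^{-t/\varepsilon}\theta_0\|_{s-1}\lesssim\delta .
\tag{1.6}
$$

*Remark* 1.1. This contains [1, Theorem 1.1]. There $\alpha\in(0,1]$ is fixed, $(z^\varepsilon,w^\varepsilon,\chi^\varepsilon)=\varepsilon^{-\alpha}(a,v,\theta)$, and $\delta_0:=\|(z_0^\varepsilon,w_0^\varepsilon,\sqrt\varepsilon\chi_0^\varepsilon)\|_s\le M$ for an arbitrary fixed $M$. Then

$$
\delta=\varepsilon^\alpha(\delta_0+B\varepsilon^{1-\alpha})\le(M+B)\varepsilon^\alpha,
$$

so $\delta\le\delta_*$ for all small $\varepsilon$. After rescaling, (1.5) and (1.6) become estimates (1.10) and (1.11) of [1]. They also give its estimate (1.12):

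$$
\|(\rho^\varepsilon-\rho,u^\varepsilon-u)(t)\|_s+\|\pi^\varepsilon(t)-\pi(t)-e^{-t/\varepsilon}(\pi_0^\varepsilon-\pi(0))\|_{s-1}\lesssim(M+B)\varepsilon^\alpha,\qquad t\ge0 .
$$

The second theorem concerns large times.

**Theorem 1.2.** *In the setting of Theorem 1.1, suppose that $(1+|x|)N_0\in L^1$, $\theta_0\in L^1$ and $\int N_0\,dx=0$. Put*

$$
\Lambda=\delta+\big\||x|N_0\big\|_{L^1}+\varepsilon\|\theta_0\|_{L^1}.
$$

*There is $\delta_{**}>0$ such that, if $\delta\Lambda\le\delta_{**}$, then for all $t\ge0$,*

$$
\|D^kU(t)\|\lesssim\Lambda(1+t)^{-\frac{d+2k+2}4},\qquad 0\le k\le s,
\tag{1.7}
$$

$$
\|D^k(\theta(t)-e^{-t/\varepsilon}\theta_0)\|\lesssim\Lambda(1+t)^{-\frac{d+2k+4}4},\qquad 0\le k\le s-1 .
\tag{1.8}
$$

*Remark* 1.2. The hypotheses of [1, Theorem 1.2] give $\Lambda\lesssim\varepsilon^\alpha$, so that theorem follows for small $\varepsilon$. It assumes $s\ge[d/2]+4$, and it treats $k\le[d/2]+2$ in (1.7) and $k\le[d/2]+1$ in (1.8), losing a factor $(1+t)^{1/2}$ at the last order. Theorem 1.2 needs no extra regularity and has no such loss.

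*Remark* 1.3. The small-data result [1, Theorem 1.3] follows too. As in [1], the classical theory supplies a background with $B\lesssim\delta_2$ when $\|W(0)\|_{H^{s_1}\cap L^1}\le\delta_2$ is small. If $\|(U_0,\sqrt\varepsilon\theta_0)\|_s\le\varepsilon^\alpha\delta_1$ with $\alpha\ge0$, then $\delta\lesssim\varepsilon^\alpha\delta_1+\varepsilon\delta_2$. The moment condition of that theorem gives $\Lambda\lesssim\varepsilon^{\min\{1,\alpha\}}$. Both of our smallness conditions therefore hold for every $\varepsilon\in(0,1]$ once $\delta_1+\delta_2$ is small.

We now describe the proofs and compare them with those of [1].

For Theorem 1.1, the argument of [1] uses a relative entropy identity at order zero, a symmetrizer at higher orders, and two cross estimates with variable coefficients. Here one energy identity covers all orders. The dissipation of density and velocity then comes from the single quantity

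$$
\langle\varepsilon\theta-\mu aI,\nabla v\rangle,\qquad \mu=\nu+\lambda-\frac{2\nu}d\ge\lambda .
$$

With this value of $\mu$, the terms in $(\operatorname{div}v)^2$ cancel in its time derivative. We compute that derivative from the acoustic equations at the constant state, so all nonlinear terms enter through one source, which is estimated once. No lifespan uniform in $\varepsilon$ is needed.

For Theorem 1.2, the argument of [1] builds a second Lyapunov functional in Fourier space. It then uses a comparison lemma, splits seven Duhamel terms in time and frequency, and closes by interpolation and Strauss' lemma. We instead reuse the inequality behind Theorem 1.1, which remains true when each spatial derivative carries the weight $\ell=(1+\kappa t)^{1/2}$ with $\kappa$ small. The dissipation then controls $\ell^{-2}$ times the energy, apart from the frequencies $|\xi|\le1/\ell$. At those frequencies a bound with no time decay is enough.

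The ingredients have well-known sources. Cross terms go back to Matsumura and Nishida [14] and Shizuta and Kawashima [19], and the frequency splitting is Schonbek's [18]. Time-weighted energies are due to Matsumura [13] and were applied to balance laws by Kawashima and Yong [10]. They were used to reach the top derivative for compressible flow in [5, 11]. From [1] we keep the treatment of the background as a time-integrable coefficient, the use of the momentum at low frequencies, and the idea of bounding $\widehat W$ in $L^\infty_\xi$. Every estimate that we need of this kind is proved below.

Section 2 proves Theorem 1.1, and Section 3 proves Theorem 1.2.

**Notations.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^d)$, and $\|f\|_m^2=\sum_{|\beta|\le m}\|\partial^\beta f\|^2$. The symbol $D^kf$ denotes all spatial derivatives of order $k$. We use $(\nabla v)_{ij}=\partial_jv_i$, $M:M'=\sum M_{ij}M'_{ij}$, $[\partial^\beta,f]g=\partial^\beta(fg)-f\partial^\beta g$ and $\widehat f(\xi)=\int e^{-\mathrm ix\cdot\xi}f\,dx$. We set

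$$
\gamma=p'(1),\qquad b(t)=(1+t)^{-3/2}.
$$

Positive constants, including $\delta_*$, $\delta_{**}$ and those implied by $\lesssim$ and $\sim$, depend only on $d,s,\nu,\lambda,p,\underline\rho$ and an upper bound for $B$. Throughout, $0<\varepsilon\le1$.

# 2 Proof of Theorem 1.1: Global Existence and the Uniform Error Bound

On symmetric matrices, define $VM=2\nu M+(\lambda-2\nu/d)(\operatorname{tr}M)I$. This operator is symmetric and positive definite, with eigenvalues $2\nu$ and $d\lambda$, and $Sv=\frac12V(\nabla v+(\nabla v)^T)$. For symmetric $M$ and $v\in H^1$ we have

$$
V^{-1}M:Sv=M:\nabla v,\qquad \langle Sv,\nabla v\rangle=\nu\|\nabla v\|^2+\mu\|\operatorname{div}v\|^2 .
\tag{2.1}
$$

Put $A_0=\operatorname{diag}(p'(\rho^\varepsilon)/\rho^\varepsilon,\rho^\varepsilon I)$. The matrices $A_0A_j(W^\varepsilon)$ are symmetric, and by (2.1), $\operatorname{diag}(A_0,\varepsilon V^{-1})$ symmetrizes (1.1). The classical local theory [9], [12, Theorems 2.1 and 2.2] therefore gives the following.

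**Lemma 2.1.** *Fix $\varepsilon>0$. If $(\rho_0^\varepsilon-1,u_0^\varepsilon,\pi_0^\varepsilon)\in H^s$ and $\inf\rho_0^\varepsilon>0$, then* (1.1), (1.2) *has a unique maximal solution with $(\rho^\varepsilon-1,u^\varepsilon,\pi^\varepsilon)\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. If this solution is bounded in $H^s$ and $\rho^\varepsilon$ is bounded away from zero on $[0,T^*)$, then $T^*=\infty$.*

For a parameter $\kappa\in[0,1]$, let

$$
\ell(t)=(1+\kappa t)^{1/2},\qquad
\langle f,g\rangle_{m,\ell}=\sum_{|\beta|\le m}\ell^{2|\beta|}\langle\partial^\beta f,\partial^\beta g\rangle,\qquad
\|f\|_{m,\ell}^2=\langle f,f\rangle_{m,\ell}.
$$

For Theorem 1.1 alone the reader may take $\kappa=0$, so that $\ell=1$. All constants in this section are independent of $\kappa$. The Sobolev inequality for $f(\ell\,\cdot)$ gives $\|f\|_{L^\infty}\lesssim\ell^{-d/2}\|f\|_{s-1,\ell}$. Since $d\ge2$, we have

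$$
\ell\|f\|_{L^\infty}\lesssim\|f\|_{s-1,\ell},\qquad
\|f\|_{s,\ell}^2-\|f\|^2\sim\ell^2\|\nabla f\|_{s-1,\ell}^2,
\tag{2.2}
$$

where the second relation is immediate from the definition.

Since $\ell\le(1+t)^{1/2}$, assumption (H$_2$) yields

$$
\|W\|_{L^\infty}+\|\nabla W\|_{s-1,\ell}\lesssim(1+t)^{-1},\qquad
\ell^k\|D^k(DW,D^2W)\|_{L^\infty}\lesssim b\quad(0\le k\le s).
\tag{2.3}
$$

Next, $\pi_t=-Su_t$ with $u_t=-u\cdot\nabla u-\rho^{-1}\nabla p(\rho)+\rho^{-1}\operatorname{div}Su$. Each term of $D^k\pi_t$ is thus a bounded factor times a product of derivatives of $W$. These derivatives have order at most $k+3$ and total order at least $k+2$. Placing one of them in $L^2$ and the others in $L^\infty$, we get

$$
\|D^k\pi_t\|\lesssim B(1+t)^{-\frac{d+2k+4}4},\qquad 0\le k\le s .
\tag{2.4}
$$

We measure the error and its dissipation by

$$
X^2=\|U\|_{s,\ell}^2+\varepsilon\|\theta\|_{s,\ell}^2,\qquad
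Y^2=\|\nabla U\|_{s-1,\ell}^2+\|\theta\|_{s,\ell}^2,
$$

and we work under the a priori assumption

$$
X(t)\le\bar\delta,\qquad 0\le t\le T<T^* .
\tag{2.5}
$$

Here $\bar\delta\le1$ is so small that (2.5) implies $\|U\|_{L^\infty}\le\underline\rho/2$. Both theorems rest on the following inequality.

**Proposition 2.2.** *There are $\kappa_0,\bar\delta\in(0,1]$ such that, if $0\le\kappa\le\kappa_0$ and* (2.5) *holds, then an absolutely continuous function $L\sim X^2$ satisfies*

$$
L'+cY^2\le CbL+C\varepsilon^2B^2(1+t)^{-\frac d2-2}\quad\text{a.e. on }[0,T].
\tag{2.6}
$$

*Proof of Theorem 1.1.* Fix any $\kappa\in[0,\kappa_0]$. Since $b$ is integrable and $X(0)\le\delta$, Gronwall's inequality turns (2.6) into

$$
X(t)^2+\int_0^tY^2\,d\tau\le C_1^2\delta^2,\qquad 0\le t\le T,
\tag{2.7}
$$

with $C_1\ge1$ independent of $T$. Take $\delta_*=\bar\delta/(2C_1)$. Then (2.5) holds strictly at $t=0$, and (2.7) improves it to $X\le\bar\delta/2$. By continuity, (2.5) holds on all of $[0,T^*)$, and Lemma 2.1 gives $T^*=\infty$. Hence (2.6) and (2.7) hold for all times and every $\kappa\in[0,\kappa_0]$. This proves (1.5).

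The stress equation in (1.4) gives

$$
\theta(t)-e^{-t/\varepsilon}\theta_0=-\int_0^t\frac1\varepsilon e^{-(t-\tau)/\varepsilon}(Sv+\varepsilon\pi_t)(\tau)\,d\tau .
\tag{2.8}
$$

The kernel has integral at most one, so (1.6) follows from (1.5) and (2.4). □

It remains to prove Proposition 2.2. In the next three lemmas we assume (2.5). The first one collects the nonlinear estimates.

By a *coefficient* we mean a fixed smooth function $\Phi$ of $(W,U)$ on the set $\{\rho>0,\ \rho+a>0\}$, evaluated along the solution. Under (2.5), $(W,U)$ stays in a fixed compact subset of this set. We also write the first equation of (1.4) as

$$
a_t+\operatorname{div}v=F_1,\qquad v_t+\gamma\nabla a=F_2,
\tag{2.9}
$$

where

$$
F=(F_1,F_2)=R-\sum_j\big(A_j(W^\varepsilon)-A_j(0)\big)\partial_jU-\frac1{\rho^\varepsilon}(0,\operatorname{div}\theta).
$$

**Lemma 2.3.** *Let $\omega=(1+t)^{-1}+\|\nabla U\|_{s-1,\ell}$. For every coefficient $\Phi$, every $g\in H^{s-1}$ and $|\beta|\le s$,*

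$$
\ell^{|\beta|}\|[\partial^\beta,\Phi]g\|\lesssim\omega\|g\|_{s-1,\ell}.
\tag{2.10}
$$

*Moreover,*

$$
\|R\|_{s,\ell}\lesssim bX,\qquad
\|F\|_{s-1,\ell}\lesssim(1+t)^{-1}X+XY+\|\theta\|_{s,\ell}.
\tag{2.11}
$$

*Proof.* For $|\beta|=k\ge1$, the Moser inequalities [12, Proposition 2.1] state that

$$
\|D^k\Phi\|\lesssim\|D^k(W,U)\|,\qquad
\|[\partial^\beta,\Phi]g\|\lesssim\|\nabla\Phi\|_{L^\infty}\|D^{k-1}g\|+\|g\|_{L^\infty}\|D^k\Phi\|.
$$

The first inequality and (2.3) give $\|\nabla\Phi\|_{s-1,\ell}\lesssim\omega$. Multiplying the second by $\ell^k$ and using (2.2), we obtain (2.10). Consequently,

$$
\|\Phi g\|_{m,\ell}\lesssim(\|\Phi\|_{L^\infty}+\omega)\|g\|_{m,\ell},\qquad m\in\{s-1,s\}.
\tag{2.12}
$$

Note that $\|\nabla U\|_{s-1,\ell}\lesssim X\le1$ by (2.2), so $\omega\lesssim1$.

By the fundamental theorem of calculus, each entry of $R$ is a finite sum of terms $\Phi U_i\,\partial^\beta W_j$ with $|\beta|\in\{1,2\}$. We have $\|\Phi U_i\|_{s,\ell}\lesssim X$ by (2.12). Leibniz' rule and (2.3) then bound $R$.

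For $\Phi=A_j(W^\varepsilon)-A_j(0)$ we have $\|\Phi\|_{L^\infty}+\omega\lesssim(1+t)^{-1}+X$. So (2.12) gives

$$
\|F\|_{s-1,\ell}\lesssim bX+\big((1+t)^{-1}+X\big)\|\nabla U\|_{s-1,\ell}+\|\theta\|_{s,\ell}.
$$

This implies the bound for $F$, since $\|\nabla U\|_{s-1,\ell}\lesssim\min\{X,Y\}$. □

The next two lemmas have the same remainder,

$$
\mathcal R=(\kappa+X)Y^2+(1+t)^{-1}XY+bX^2+\varepsilon^2\|\pi_t\|_{s,\ell}^2 .
$$

Write $U_\beta=\partial^\beta U$ and $\theta_\beta=\partial^\beta\theta$, and define the energy

$$
E=\sum_{|\beta|\le s}\ell^{2|\beta|}E_\beta\sim X^2,\qquad
E_\beta=\langle A_0U_\beta,U_\beta\rangle+\varepsilon\langle V^{-1}\theta_\beta,\theta_\beta\rangle .
$$

**Lemma 2.4.** *We have $E'+c\|\theta\|_{s,\ell}^2\le C\mathcal R$.*

*Proof.* Abbreviate $A_j=A_j(W^\varepsilon)$ and apply $\partial^\beta$, $0\le|\beta|\le s$, to (1.4). The pair $(U_\beta,\theta_\beta)$ solves the same system, with right-hand sides

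$$
G_\beta=\partial^\beta R-\sum_j[\partial^\beta,A_j]\partial_jU-\Big[\partial^\beta,\frac1{\rho^\varepsilon}\Big](0,\operatorname{div}\theta)
\qquad\text{and}\qquad-\varepsilon\partial^\beta\pi_t .
$$

Test the two equations with $2A_0U_\beta$ and $2V^{-1}\theta_\beta$. By (2.1), the coupling terms add up to $2\langle\operatorname{div}\theta_\beta,\partial^\beta v\rangle+2\langle\theta_\beta,\nabla\partial^\beta v\rangle=0$. Hence

$$
E_\beta'+2\langle V^{-1}\theta_\beta,\theta_\beta\rangle
=\langle HU_\beta,U_\beta\rangle+2\langle A_0G_\beta,U_\beta\rangle-2\varepsilon\langle V^{-1}\theta_\beta,\partial^\beta\pi_t\rangle,
\tag{2.13}
$$

where $H=\partial_tA_0+\sum_j\partial_j(A_0A_j)$. For $|\beta|=s$ this identity is justified by Friedrichs' mollifiers [4], because the coefficients are Lipschitz and the right-hand sides lie in $L^2$.

Multiply (2.13) by $\ell^{2|\beta|}$ and sum over $\beta$. Four kinds of terms arise.

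*The weights.* Since $(\ell^{2k})'=k\kappa\ell^{2k-2}$, they contribute at most $C\kappa Y^2$, by (2.2).

*The forcing.* By Young's inequality, the last term of (2.13) contributes at most half of the dissipation plus $C\varepsilon^2\|\pi_t\|_{s,\ell}^2$.

*The source.* Lemma 2.3 gives $\ell^{|\beta|}\|G_\beta\|\lesssim bX+\omega Y$. The contribution is at most $CX(bX+\omega Y)\lesssim\mathcal R$.

*The term with $H$.* The continuity equation for $\rho^\varepsilon$ gives $|H|\lesssim|\nabla W|+|\nabla U|$. By (2.3), the first summand contributes at most $CbX^2$. For the second summand and $\beta\ne0$, (2.2) gives

$$
\|\nabla U\|_{L^\infty}\big(\ell^{|\beta|}\|U_\beta\|\big)^2\lesssim\ell^{-1}Y\cdot\ell Y\cdot X=XY^2 .
$$

For $\beta=0$ we use the Gagliardo-Nirenberg inequality $\|U\|_{L^4}^2\lesssim\|U\|_{L^d}\|\nabla U\|$, valid for $d\ge2$ [15]. As $H^s\subset L^d$,

$$
\int|\nabla U||U|^2\,dx\le\|\nabla U\|\,\|U\|_{L^4}^2\lesssim XY^2 .
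$$

Adding these bounds proves the lemma. □

The missing dissipation comes from the cross term

$$
K=\langle\varepsilon\theta-\mu aI,\nabla v\rangle_{s-1,\ell},\qquad |K|\lesssim X^2 .
$$

**Lemma 2.5.** *We have $K'+c\|\nabla U\|_{s-1,\ell}^2\le C\|\theta\|_{s,\ell}^2+C\mathcal R$.*

*Proof.* In this proof, inner products and norms without a subscript are those with subscript $s-1,\ell$. By (1.4) and (2.9),

$$
\partial_t(\varepsilon\theta-\mu aI)=-\big(Sv-\mu(\operatorname{div}v)I\big)-\big(\theta+\varepsilon\pi_t+\mu F_1I\big).
$$

By (2.1), $\langle Sv-\mu(\operatorname{div}v)I,\nabla v\rangle=\nu\|\nabla v\|^2$. When the time derivative falls on $v$, integration by parts and (2.9) give $\langle\mu\nabla a-\varepsilon\operatorname{div}\theta,\,F_2-\gamma\nabla a\rangle$. When it falls on the weights, it gives at most $C\kappa Y^2$, by (2.2). Therefore

$$
\begin{aligned}
K'+\nu\|\nabla v\|^2+\mu\gamma\|\nabla a\|^2\le{}&C\kappa Y^2-\langle\theta+\varepsilon\pi_t+\mu F_1I,\nabla v\rangle\\
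&+\mu\langle\nabla a,F_2\rangle-\varepsilon\langle\operatorname{div}\theta,F_2-\gamma\nabla a\rangle .
\end{aligned}
$$

Young's inequality yields

$$
K'+c\|\nabla U\|^2\le C\big(\kappa Y^2+\|\theta\|_{s,\ell}^2+\varepsilon^2\|\pi_t\|^2+\|F\|^2\big).
$$

Finally, (2.11) and $X\le1$ give $\|F\|^2\lesssim bX^2+XY^2+\|\theta\|_{s,\ell}^2$. □

*Proof of Proposition 2.2.* Set $L=E+\eta K$. For a fixed small $\eta>0$ we have $L\sim X^2$, and Lemmas 2.4 and 2.5 give

$$
L'+2cY^2\le C_2\mathcal R .
$$

Choose $\kappa_0$ and $\bar\delta$ so that $C_2(\kappa_0+\bar\delta)\le c/2$. By Young's inequality, $C_2(1+t)^{-1}XY\le\frac c2Y^2+CbX^2$. By (2.4), $\|\pi_t\|_{s,\ell}^2\lesssim B^2(1+t)^{-d/2-2}$. This proves (2.6). □

# 3 Proof of Theorem 1.2: Decay of the Error

We now take $\kappa>0$ and introduce

$$
Z(t)=(1+t)^{\frac{d+2}4}X(t),\qquad g=(\|W\|+\|U\|)\|U\|,\qquad \Gamma(t)=\Lambda+\int_0^tg\,d\tau .
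$$

**Proposition 3.1.** *Under the assumptions of Theorem 1.2, there is a constant $\kappa\in(0,\kappa_0]$ for which $Z(t)\lesssim\Gamma(t)$ for all $t\ge0$.*

*Proof of Theorem 1.2.* Suppose that

$$
\|U(t)\|\le(1+t)^{-1/2}
\tag{3.1}
$$

on an interval $[0,T]$. Since $d\ge2$, we have $\|W\|\lesssim(1+t)^{-1/2}$ and $X\le(1+t)^{-1}Z$. Hence $g\lesssim bZ$ on $[0,T]$. Proposition 3.1 and Gronwall's inequality give $Z\lesssim\Lambda$ there. Together with (2.7), this yields

$$
\|U(t)\|^2\le X(t)^2\le C\delta\Lambda(1+t)^{-1}.
$$

If $\delta_{**}$ is small, this improves (3.1) strictly. Also, (3.1) holds strictly at $t=0$, because $\|U_0\|\le\delta_*\le1/2$. By continuity, $Z\lesssim\Lambda$ for all $t\ge0$. Since $\|D^kU\|\lesssim\ell^{-k}X$ and $\ell^2\sim1+t$, we obtain (1.7).

Let $k\le s-1$ and $r=(d+2k+4)/4$. By (1.7) and (2.4),

$$
\|D^k(Sv+\varepsilon\pi_t)(\tau)\|\lesssim\Lambda(1+\tau)^{-r}\le\Lambda(1+t)^{-r}(1+t-\tau)^r,\qquad 0\le\tau\le t .
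$$

Insert this in (2.8). Since $\int_0^\infty e^{-y}(1+\varepsilon y)^r\,dy\lesssim1$, we get (1.8). □

To prove Proposition 3.1 we need a bound at low frequencies. It comes from one linear estimate, which we apply both to the background and to the error. Statements in Fourier variables hold for almost every $\xi$.

**Lemma 3.2.** *Let $\sigma\ge0$, and let $(\phi,\psi,\zeta)\in C([0,\infty);H^1)$, with $\zeta$ symmetric and $\sigma\zeta(0)=0$, solve*

$$
\phi_t+\operatorname{div}\psi=f_1,\qquad \psi_t+\gamma\nabla\phi+\operatorname{div}\zeta=f_2,\qquad \sigma\zeta_t+\zeta+S\psi=0,
$$

*where $f=(f_1,f_2)\in C([0,\infty);L^2)$. Then, uniformly in $\sigma$,*

$$
|(\widehat\phi,\widehat\psi)(t,\xi)|\lesssim|(\widehat\phi,\widehat\psi)(0,\xi)|+\int_0^t|\widehat f(\tau,\xi)|\,d\tau .
$$

*Proof.* Take the Fourier transform, multiply the three equations by the complex conjugates of $\gamma\widehat\phi$, $\widehat\psi$ and $V^{-1}\widehat\zeta$, and add the real parts. The first-order terms cancel by (2.1). Dropping the nonnegative dissipation, we find that

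$$
J=\gamma|\widehat\phi|^2+|\widehat\psi|^2+\sigma V^{-1}\widehat\zeta:\overline{\widehat\zeta}
$$

satisfies $\partial_tJ\le C|\widehat f|\sqrt J$. Integration gives the claim. □

**Lemma 3.3.** *Let $0<\kappa\le\kappa_0$. If $|\xi|\le1/\ell(t)$, then $|\widehat N(t,\xi)|\lesssim\kappa^{-1}|\xi|\,\Gamma(t)$.*

*Proof.* The background $(\rho-1,u,\pi)$ solves the system of Lemma 3.2 with $\sigma=0$ and

$$
f_1=-\operatorname{div}((\rho-1)u),\qquad
f_2=-u\cdot\nabla u+\Big(\gamma-\frac{p'(\rho)}\rho\Big)\nabla\rho+\Big(1-\frac1\rho\Big)\operatorname{div}\pi .
$$

By (H$_2$), $\|f\|_{L^1}\lesssim\|W\|(\|DW\|+\|D^2W\|)\lesssim Bb$. Lemma 3.2 thus gives $|\widehat W|\lesssim B$. For $|\xi|\le1$, the equation for $u$ then gives $|\widehat{u_t}|\lesssim B(|\xi|+b)$. Hence, for $|\xi|\le1/\ell(t)$,

$$
\int_0^t|\widehat{\pi_t}(\tau,\xi)|\,d\tau\lesssim B(t|\xi|^2+|\xi|)\lesssim\kappa^{-1}B .
\tag{3.2}
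$$

For the error, subtracting the conservation laws in (1.3) from those in (1.1) gives

$$
a_t+\operatorname{div}n=0,\qquad n_t+\gamma\nabla a+\operatorname{div}\theta=-\operatorname{div}Q,
$$

where $Q=\rho^\varepsilon u^\varepsilon\otimes u^\varepsilon-\rho u\otimes u+(p(\rho^\varepsilon)-p(\rho)-\gamma a)I$. Moreover, $n-v=(\rho^\varepsilon-1)v+au$. Therefore

$$
|Q|+|n-v|\lesssim(|W|+|U|)|U|,\qquad |\widehat Q|+|\widehat n-\widehat v|\lesssim g .
\tag{3.3}
$$

Split $\theta=\zeta+\vartheta$, where

$$
\varepsilon\zeta_t+\zeta+Sn=0,\quad\zeta(0)=0,\qquad
\varepsilon\vartheta_t+\vartheta=S(n-v)-\varepsilon\pi_t,\quad\vartheta(0)=\theta_0 .
$$

Solve the equation for $\vartheta$ as in (2.8), and use again that the kernel has integral at most one. By (3.2) and (3.3), for $|\xi|\le1/\ell(t)$,

$$
\int_0^t|\widehat\vartheta|\,d\tau\lesssim\varepsilon|\widehat{\theta_0}|+\int_0^t\big(|\xi|g+\varepsilon|\widehat{\pi_t}|\big)\,d\tau\lesssim\kappa^{-1}\Gamma(t).
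$$

Now apply Lemma 3.2 to $(a,n,\zeta)$, with $\sigma=\varepsilon$, $f_1=0$ and $f_2=-\operatorname{div}(Q+\vartheta)$. Since $N_0$ has mean zero, $|\widehat{N_0}(\xi)|\le|\xi|\,\||x|N_0\|_{L^1}$. We conclude that

$$
|\widehat N(t,\xi)|\lesssim|\xi|\Big(\Lambda+\int_0^t\big(|\widehat Q|+|\widehat\vartheta|\big)\,d\tau\Big)\lesssim\kappa^{-1}|\xi|\,\Gamma(t).\qquad\square
$$

*Proof of Proposition 3.1.* By (2.2), (2.3) and (3.3), we have $\|U-N\|\lesssim\ell^{-1}X$. Splitting $\|U\|^2$ at $|\xi|=1/\ell$ and using (2.2) for the derivatives, we get

$$
L\lesssim\ell^2Y^2+\int_{|\xi|\le1/\ell}|\widehat U|^2\,d\xi
\lesssim\ell^2Y^2+\int_{|\xi|\le1/\ell}|\widehat N|^2\,d\xi+\ell^{-2}L .
$$

So (2.6) implies

$$
L'+c_1\ell^{-2}L\le C(b+\ell^{-4})L+C\ell^{-2}\int_{|\xi|\le1/\ell}|\widehat N|^2\,d\xi+C\delta^2(1+t)^{-\frac d2-2},
\tag{3.4}
$$

where $c_1>0$ does not depend on $\kappa$. We now fix

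$$
\kappa=\min\Big\{\kappa_0,\frac{2c_1}{d+4}\Big\}.
$$

Then $\ell^2\sim1+t$, $\ell^{-4}\lesssim b$ and $(\ell^{d+4})'\le c_1\ell^{d+2}$. By Lemma 3.3, the integral in (3.4) is at most $C\ell^{-d-2}\Gamma^2$. Multiplying (3.4) by $\ell^{d+4}$ and using $\delta\le\Gamma$, we obtain

$$
(\ell^{d+4}L)'\le Cb\,\ell^{d+4}L+C\Gamma^2 .
$$

Since $b$ is integrable, $\Gamma$ is nondecreasing and $L(0)\lesssim\delta^2$, Gronwall's inequality gives $\ell^{d+4}L(t)\lesssim(1+t)\Gamma(t)^2$. This is $Z(t)\lesssim\Gamma(t)$. □
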